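\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{\textbf{Prices, Skills and Selection: Identifying Age, Period and Cohort Effects from the Distribution of Wages}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether repeated cross-sections reveal how much of a change in the wage distribution is due to the price of unobserved skill and how much to the skills of those who work. The obstacle is the age-period-cohort problem. We solve it in a nonseparable model with selection on hours, in which prices, age profiles and cohort distributions are all nonparametric. The model is point identified unless certain observable maps, which generalize second differences, commute on an invariant interval. In that case they are additive in some scale. Three ages and four years are generically enough, and no smaller table is. We use no instrument, flat spot or normalization of a trend. We give confidence sets that are valid in finite samples and, under a further observable condition, shrink uniformly on compact sets at the root-$n$ rate. The structural effect in wage decompositions can thus be split into a price effect and a skill effect.
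\end{abstract}

\noindent\textbf{Keywords:} Wage decompositions, age-period-cohort problem, nonseparability, selection bias

\noindent\textbf{JEL-codes:} C14, C24, J31

\section{Introduction}

Since the 1970s the wages of women in the United States have grown and become more dispersed, while many more women have taken up paid work. The market may now pay differently for given skills. Alternatively, working women may have different amounts of the skills that surveys do not record. Mulligan and Rubinstein (2008), hereafter MR, attribute much of the growth in women's relative wages to the second channel. The same question is central to the debate on residual wage inequality (Juhn et al.\ 1993, Lemieux 2006). This paper gives a necessary and sufficient condition for repeated cross-sections to answer it in a nonparametric model with selection.

Existing decompositions stop one step short of this question. Fern\'andez-Val, van Vuuren, Vella and Peracchi (2019), hereafter FVVP, use hours of work to separate selection and composition effects from a ``structural effect''. They point out that the latter mixes prices with the sorting of unobserved skill into employment, and show by example that a nonseparable model cannot in general tell the two apart. Arellano and Bonhomme (2017) and Chernozhukov et al.\ (2025) use exclusion restrictions to recover the distribution of offered wages. Changes in that distribution still mix prices with skills.

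A natural remedy is to follow birth cohorts, since a cohort keeps its endowments while prices change. However, the cohort also ages, and year equals age plus cohort. In additive models only the second differences of the three effects are identified (Holford 1983, Kuang et al.\ 2008). A trend in prices can be offset exactly by trends in the age profile and in cohort quality. Following individuals over time does not remove this age-period-cohort problem (Heckman and Robb 1985).

Three kinds of assumptions have been used to get around it. The first holds the distribution of unobserved skill fixed across cohorts, as in Juhn et al.\ (1993). The second restricts skill growth. Heckman et al.\ (1998) and Bowlus and Robinson (2012) assume a ``flat spot'', a range of ages at which skill is constant. With panel data, Lochner and Shin (2014) identify nonlinear prices of a time-invariant ability, and Lochner et al.\ (2025) restrict the dynamics of skill. The third imposes parametric structure, through a life-cycle model (Schulhofer-Wohl 2018) or through multiplicative terms (Beutner et al.\ 2017). We know of no earlier result that identifies the three effects nonparametrically while leaving all three trends free.

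Our contributions are the following. We let each year have its own increasing price function, each age its own increasing skill profile, and each cohort its own joint distribution of skill and taste for work. First, we derive the identified set (Theorem \ref{th:set}). It is indexed by the maps that commute with a finite list of observable ``curvature maps''. Second, we determine exactly when this set is a point (Theorem \ref{th:main}). Identification fails if and only if the curvature maps are additive, after a change of scale, on some invariant interval. Third, we find the smallest age-by-year tables that can identify the model and show that they generically do (Corollary \ref{co:size}). Fourth, we construct confidence sets that are valid with or without identification. Under an observable condition they recover entire price functions, on compact sets, at the parametric rate (Theorem \ref{th:est}).

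The source of identification is simple. Follow two cohorts of different ages from one year to the next, and plot each cohort's new wage quantiles against its old ones. The two curves contain the same price change, so they cross where the two ages have the same skill growth. This is a property of a level of skill and not of a year. Suppose that they cross once, at the wage $y_0$, and that the curves for the same two ages cross a year later at $y_1$. Then the skill that earned $y_0$ now earns $y_1$. Composing the curves produces more crossings. In an additive model the curves are parallel and the argument has no force.

Several of our tools are borrowed. The control function is that of Imbens and Newey (2009), as adapted to censoring by Fern\'andez-Val et al.\ (2024) and FVVP. Quantile-to-quantile maps come from Athey and Imbens (2006). Torgovitsky (2015) and D'Haultf\oe uille and F\'evrier (2015) iterate such maps to exploit discrete instruments, and D'Haultf\oe uille et al.\ (2023) use a crossing of treatment distributions to identify a time effect. The analysis of commuting maps through Kopell's (1970) lemma and the theorems of H\"older and Denjoy is classical (Navas 2011). Our rate argument follows the idea of Sullivan (1985) that expanding group actions are stable.

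The next section describes the data we require. Section \ref{s:model} presents the model and the identification results, and Section \ref{s:est} treats estimation. Section \ref{s:comp} compares our results with those for additive models. Section \ref{s:conc} concludes. The longer proofs are in the Appendix.

\section{Data}

We consider repeated cross-sections such as the Current Population Survey. Ages $a=0,\dots,A$ and years $t=0,\dots,T$, with $A,T\ge1$, are counted in a common unit from the youngest age and the base year. The cell $(a,t)$ belongs to cohort $c=t-a$. In each cell we observe hours $H$, which are zero for nonworkers, the employment indicator $D=\mathbf 1\{H>0\}$, and the log hourly wage $Y$ of workers. Individuals are not linked over time except in Section \ref{ss:shocks}. The analysis is conditional on fixed characteristics such as education, and every unknown function may depend on them.

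\section{Econometric analysis}\label{s:model}

\subsection{Model with cohorts and censored selection}

In cell $(a,t)$ the model is:
\begin{align}
Y&=p_t(g_a(E)),\quad\text{if } D=1,\label{wage}\\
H&=D\,h_{a,t}(V),\\
D&=\mathbf 1\{h_{a,t}(V)>\mu_{a,t}\},
\end{align}
where $E$ is the skill endowment, $g_a(E)$ is skill at age $a$, and $p_t$ is the price function of year $t$. The unobservable $V$ ranks individuals by desired hours, and $\mu_{a,t}\ge0$ is an unknown threshold reflecting fixed costs of work. The selection rule is that of FVVP and may vary freely across cells.

\begin{assumption}[Cohort Control Function]\label{a:cf}
(a) The distribution $P_c$ of $(E,V)$ in cell $(a,t)$ depends only on $c=t-a$, $V$ is standard uniform, and $h_{a,t}$ is nondecreasing. (b) For a known $\bar v<1$, every cell has an $x_{a,t}\ge0$ with $\mathbb P(H\le x_{a,t})=\bar v$. The CDF $M_c$ of $E$ given $V>\bar v$ is continuous and strictly increasing on $\R$.
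\end{assumption}

Cohorts may differ arbitrarily in their skills and in the dependence between $E$ and $V$, that is, in their sorting. Only the joint distribution must be stable as a cohort ages, so individuals may change ranks. If workers' hours are continuous, thresholds $x_{a,t}$ exist for every $\bar v<1$ that is at least the highest nonemployment rate. Bunching at other ranks does no harm. Without selection we take $\bar v=0$ and obtain a pure age-period-cohort model.

Let $\D$ be the set of maps $f(s)=f(0)+\int_0^s e^{\ell(u)}du$, where $\ell$ is right-continuous and has finite total variation $\TV(f)$ on $\R$. We write $f'=e^\ell$ for the right derivative, $fg$ for composition, and $f^j$ for iterates. The members of $\D$ are increasing bi-Lipschitz bijections of $\R$, possibly with kinks. They form a group, because $\TV(fg)\le\TV(f)+\TV(g)$ and $\TV(f^{-1})=\TV(f)$.

\begin{assumption}[Prices and Profiles]\label{a:reg}
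All $p_t$ and $g_a$ belong to $\D$, and $p_0=g_0=\id$.
\end{assumption}

The two normalizations only fix units: skill is measured by the log wage that it commands in the base year. They restrict no trend. A \emph{structure} is a collection $(p_t,g_a,P_c,h_{a,t},\mu_{a,t})$ that satisfies Assumptions \ref{a:cf} and \ref{a:reg}. We call it \emph{identified} if every structure that generates the same data has the same $p_t$ and $g_a$. The joint distribution of skill and hours among workers is then also known, because $E=g_a^{-1}p_t^{-1}(Y)$.

Define the \emph{growth map} $d_a=g_{a+1}g_a^{-1}$, which sends skill at age $a$ to skill at age $a+1$. Let $F_{a,t}$ be the CDF of $Y$ given $H>x_{a,t}$ in cell $(a,t)$.

\begin{lemma}[Cohort Quantile Maps]\label{l:R}
Under Assumptions \ref{a:cf} and \ref{a:reg}, for $a<A$ and $t<T$:
\begin{equation}\label{R}
R_{a,t}:=F_{a+1,t+1}^{-1}F_{a,t}=p_{t+1}\,d_a\,p_t^{-1}.
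\end{equation}
\end{lemma}

To see this, note that $H$ is a nondecreasing function of $V$ and that $\{H>x_{a,t}\}$ has probability $1-\bar v$. This event therefore equals $\{V>\bar v\}$ almost surely, and it contains only workers. Hence $F_{a,t}=M_cg_a^{-1}p_t^{-1}$, and $M_c$ cancels in \eqref{R}.

\subsection{Counterfactual distributions}

Let $\omega_a$ and $\pi_{a}$ be the population share and the employment rate of age $a$ in the base year. Hold both fixed. The CDF of workers' wages with the prices of year $t$ and the cohorts of year $r$ is:
\[
G_{\langle t,r\rangle}(y)=\frac{\sum_a\omega_a\,P_{r-a}\big[p_t(g_a(E))\le y,\ V>1-\pi_a\big]}{\sum_a\omega_a\pi_a}.
\]
Denote its quantile function by $q_{\langle t,r\rangle}$. The structural effect of FVVP is the left-hand side of:
\begin{equation}\label{dec}
q_{\langle t,t\rangle}-q_{\langle0,0\rangle}
=\underbrace{[q_{\langle t,t\rangle}-q_{\langle t,0\rangle}]}_{\text{skill effect}}
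+\underbrace{[q_{\langle t,0\rangle}-q_{\langle0,0\rangle}]}_{\text{price effect}}.
\end{equation}
It is identified when workers' hours are continuous and employment at each age is lowest in the base year. The skill effect contains the changes in cohort quality and in sorting that MR emphasize. Since $q_{\langle t,0\rangle}=p_t\,q_{\langle0,0\rangle}$, the two terms in \eqref{dec} are then identified at all quantiles if and only if $p_t$ is.

\subsection{The identified set}

The \emph{curvature maps} are:
\[
k_{a,j}=d_0^{-j}\,(d_0^{-1}d_a)\,d_0^{\,j},\qquad 1\le a\le A-1,\quad 0\le j\le T-2.
\]
The map $d_0^{-1}d_a$ compares skill growth at ages $a$ and $0$. It is the nonseparable counterpart of a second difference of the age profile. Let $\Gamma$ be the group of all compositions of curvature maps and their inverses. Its centralizer is $Z(\Gamma)=\{\gamma\in\D:\gamma w=w\gamma\text{ for all }w\in\Gamma\}$.

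The curvature maps are observable. For $t\in\{0,1\}$ put $Q_{t,0}=\id$ and $Q_{t,j}=R_{0,t+j-1}\cdots R_{0,t}$, which equals $p_{t+j}d_0^{\,j}p_t^{-1}$. By \eqref{R}:
\begin{equation}\label{K}
K^t_{a,j}:=Q_{t,j}^{-1}\,R_{0,t+j}^{-1}\,R_{a,t+j}\,Q_{t,j}=p_t\,k_{a,j}\,p_t^{-1}.
\end{equation}
The data thus show each curvature map twice, once in the wages of year $0$, where $K^0_{a,j}=k_{a,j}$, and once in those of year $1$. Moreover, $p_1$ determines all other prices and profiles through:
\begin{equation}\label{rec}
d_a=p_1^{-1}R_{a,0},\qquad p_{t+1}=R_{0,t}\,p_t\,d_0^{-1}.
\end{equation}

\begin{theorem}[Identified Set]\label{th:set}
Under Assumptions \ref{a:cf} and \ref{a:reg}, the identified set for $p_1$ is:
\[
\{p\in\D:\ pK^0_{a,j}=K^1_{a,j}\,p\ \text{ for all }a,j\}=\{p_1\gamma:\gamma\in Z(\Gamma)\}.
\]
Each element determines the remaining prices and profiles by \eqref{rec}. In particular, the structure is identified if and only if $Z(\Gamma)=\{\id\}$.
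\end{theorem}

The model is also refutable, since one map $p$ must solve all $(A-1)(T-1)$ functional equations.

\subsection{Point identification}

Call a nonempty open interval $J$ \emph{invariant} if every curvature map sends it onto itself. The whole line is always invariant. Our main result describes all failures of identification.

\begin{theorem}[Point Identification]\label{th:main}
Under Assumptions \ref{a:cf} and \ref{a:reg}, the following are equivalent:
\begin{enumerate}
\item[(i)] The structure is not identified.
\item[(ii)] The curvature maps commute with each other on some invariant interval.
\item[(iii)] There are an invariant interval $J$, an increasing homeomorphism $m:J\to\R$ and constants $b_{a,j}$ such that $m(k_{a,j}(s))=m(s)+b_{a,j}$ for all $s\in J$ and all $a,j$.
\end{enumerate}
When these conditions hold, none of $p_1,\dots,p_T$ is identified.
\end{theorem}

Condition (ii) involves only the observable maps $K^0_{a,j}$. A finite endpoint of an invariant interval is fixed by every curvature map. If there is no such common fixed point, the criterion becomes very simple: \emph{the structure is identified if and only if two curvature maps fail to commute at a single point}. No variation in prices, cohort quality or employment is required.

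\begin{corollary}[Size of the Table]\label{co:size}
(a) If $(A-1)(T-1)\le1$, no structure is identified. (b) If $(A-1)(T-1)\ge2$, take any structure and replace each growth map $d_a$ by $s\mapsto b_a+\lambda_ad_a(s)$. The resulting structure is identified for Lebesgue almost all $(b_a,\lambda_a)_{a<A}\in(\R\times(0,\infty))^A$.
\end{corollary}

The minimal designs therefore have three ages and four years, or four ages and three years.

\subsection{Model with skill shocks}\label{ss:shocks}

Equation \eqref{wage} requires aging to transform the skill distribution of every cohort by the same map. We can allow general skill shocks when individuals are matched across two consecutive surveys. Let $Y=p_t(S)$, where $S$ is current skill, $p_t\in\D$ and $p_0=\id$. Fix one age, and consider those who are of that age in year $t$ and whose hours exceed the thresholds in both $t$ and $t+1$. Assume that in this group $S$ has support $\R$. Assume also that the $\tau$-quantile of next year's skill given $S=s$ is $\delta_\tau(s)$, where the maps $\delta_\tau\in\D$, $0<\tau<1$, do not depend on $t$.

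\begin{corollary}[Matched Surveys]\label{co:panel}
Let $T\ge2$, and let the conditional distribution of next year's skill be nondegenerate at every $s$. If two of the maps $k_\tau=\delta_{1/2}^{-1}\delta_\tau$ fail to commute, all price functions are identified.
\end{corollary}

The conditional $\tau$-quantile of next year's log wage given $Y=y$ is $p_{t+1}\delta_\tau p_t^{-1}(y)$. This is \eqref{R} with $\tau$ in the role of age. As in \eqref{K} and \eqref{rec}, any alternative to $p_1$ has the form $p_1\gamma$, with $\gamma$ commuting with every $k_\tau$, and it determines the later prices. If $\gamma\ne\id$, Steps 1 and 2 of Appendix \ref{ap:main} show that the $k_\tau$ commute on an invariant interval. Nondegeneracy excludes a common fixed point, so this interval is $\R$. This contradicts the hypothesis and proves the corollary.

\section{Estimation and inference}\label{s:est}

We return to repeated cross-sections, with a random sample of size $n$ from each of the $N=(A+1)(T+1)$ cells. In each cell keep the $\lfloor n(1-\bar v)\rfloor$ individuals with the most hours, breaking ties arbitrarily. Let $\widehat F_{a,t}(y)$ be the number of workers among them with $Y\le y$, divided by $n(1-\bar v)$.

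For a constant $B$, let $\Theta_B$ be the set of structures in which $|f(0)|$, $\sup|\log f'|$ and $\TV(f)$ are at most $B$ for every $f\in\{p_t,g_a\}$. A structure $\theta$ implies the CDFs $F^\theta_{a,t}=M_cg_a^{-1}p_t^{-1}$. Define:
\[
\rho_n(\theta)=\max_{a,t}\sup_y|F^\theta_{a,t}(y)-\widehat F_{a,t}(y)|,\qquad
r_n=\frac{1}{1-\bar v}\left[\sqrt{\frac{2\log(2N/\alpha)}{n}}+\frac1n\right].
\]
The confidence set is $\mathcal C_n=\{\theta\in\Theta_B:\rho_n(\theta)\le r_n\}$. The estimator $\widehat\theta$ is any structure that minimizes $\rho_n$ over $\Theta_B$ to within $1/n$. Neither involves smoothing. For the rate of convergence we need a further condition on the observable group $\Gamma$.

\begin{assumption}[Covering]\label{a:cov}
There are a compact interval $I$, maps $w_1,\dots,w_L\in\Gamma$ and $\kappa<1$ such that $I=\bigcup_iw_i(I)$ and $w_i'\le\kappa$ on a neighborhood of $I$. Every point of $\R$ is sent into the interior of $I$ by some member of $\Gamma$.
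\end{assumption}

The price of the skill $w_i(s)$ is an observable function of the price of $s$, by \eqref{K}. Under Assumption \ref{a:cov} every point of $I$ is reached in this way by a contraction, so errors in prices are damped. The researcher need not know $I$ or the $w_i$. The next lemma shows that the assumption holds on an open set of nonparametric structures.

\begin{lemma}\label{l:cov}
Assumption \ref{a:cov} implies that the structure is identified. It holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ contains two maps with different fixed points whose slopes lie everywhere in $[1/2,\kappa]$, for some $\kappa<1$.
\item[(b)] The growth maps are affine and the curvature maps do not all commute, or the growth maps are close enough to those of such a structure in the norm $|f(0)|+\sup|f'|$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Estimation]\label{th:est}
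Let the true structure $\theta_0$ belong to $\Theta_B$. For a compact $\mathcal S\subset\R$ define:
\[
e_n=\sup_{\tilde\theta\in\mathcal C_n\cup\{\widehat\theta\}}\ \sup_{s\in\mathcal S}\ \max_{a,t}\big\{|\tilde p_t(s)-p_t(s)|+|\tilde g_a(s)-g_a(s)|\big\}.
\]
\begin{enumerate}
\item[(a)] For every $n$, $\mathbb P(\theta_0\in\mathcal C_n)\ge1-\alpha$.
\item[(b)] If $\theta_0$ is identified, then $e_n=o_{\mathbb P}(1)$.
\item[(c)] If Assumption \ref{a:cov} holds and each $F_{a,t}$ has a density that is bounded away from zero on compact sets, then $e_n=O_{\mathbb P}(n^{-1/2})$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are stated in outer probability. Part (a) does not require identification, so the confidence set remains valid near the additive case. An empty $\mathcal C_n$ rejects $\Theta_B$ at level $\alpha$. We do not claim the root-$n$ rate for identified structures that violate Assumption \ref{a:cov}.

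\section{Comparison with additive models}\label{s:comp}

Consider first the classical model $Y=\eta_t+\beta_a+E$. The curvature map $k_{a,j}$ is the translation by $(\beta_{a+1}-\beta_a)-(\beta_1-\beta_0)$, so \eqref{K} reproduces the identification of second differences. The translation by any $b$ belongs to $Z(\Gamma)$. It yields the equivalent structure $(\eta_t+bt,\ \beta_a-ba,\ E-bc)$, which is the familiar unidentified trend. Theorem \ref{th:main} shows that additive curvature, in some scale and on some invariant interval, is the only cause of such an ambiguity.

Now let $d_a(s)=b_a+\lambda_as$, with $A\ge2$ and $T\ge3$, and leave prices and cohorts nonparametric. Here $b_a$ represents investment and $\lambda_a$ the degree to which skill builds on itself. Affine maps commute only if they are all translations or share a fixed point. The first case means that all $\lambda_a$ are equal. Otherwise some $k_{a,0}$ has a unique fixed point $s^*$, and $k_{a,1}$ fixes $s^*$ only if $d_0(s^*)=s^*$. Theorem \ref{th:main} and Lemma \ref{l:cov} then give a complete answer. The structure is identified within the full nonparametric model, and Assumption \ref{a:cov} holds, unless the growth maps have a common slope or a common fixed point.

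This bears on the nonidentification example of FVVP. As in the normal model of MR, let $(E,\Phi^{-1}(V))$ be bivariate normal, where $\Phi$ is the standard normal CDF, and let $\sigma_c$ be their covariance in cohort $c$. If prices and profiles are affine, the coefficient on $\Phi^{-1}(V)$ in the wage regression is $p_t'\,g_a'\,\sigma_c$. One cross-section reveals only this product. Under the condition just stated, the return to skill $p_t'$ and the sorting parameter $\sigma_c$ are separately identified.

Finally, a flat spot at age $a$ is the restriction $d_a=\id$, and stable cohorts is the restriction that $M_c$ does not depend on $c$. In an identified structure both are hypotheses about identified objects. Each can be tested by checking whether some member of $\mathcal C_n$ satisfies it.

\section{Conclusions}\label{s:conc}

This paper shows that wage distributions can separate prices from unobserved skills when mean wages in an additive model cannot. In a nonseparable model with selection on hours, age, period and cohort effects are identified exactly when the curvature maps commute on no invariant interval. The condition is observable and holds generically with three ages and four years. A stronger observable condition delivers root-$n$ estimation. The results rest on a scalar skill, a price function common to all ages, no direct effect of hours on wages, and stable sorting within a cohort. They say nothing about the skills of those who never work. Whether U.S.\ age profiles are far enough from additivity to give precise estimates is an empirical question that we have not examined.

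\subsection*{References}
\begin{description}\small
\item \textsc{Arellano M., and S. Bonhomme} (2017), ``Quantile selection models with an application to understanding changes in wage inequality.'' \emph{Econometrica}, 85: 1--28.
\item \textsc{Athey S., and G. Imbens} (2006), ``Identification and inference in nonlinear difference-in-differences models.'' \emph{Econometrica}, 74: 431--497.
\item \textsc{Beutner E., Reese S., and J.-P. Urbain} (2017), ``Identifiability issues of age-period and age-period-cohort models of the Lee-Carter type.'' \emph{Insurance: Mathematics and Economics}, 75: 117--125.
\item \textsc{Bowlus A., and C. Robinson} (2012), ``Human capital prices, productivity, and growth.'' \emph{American Economic Review}, 102: 3483--3515.
\item \textsc{Chernozhukov V., Fern\'andez-Val I., and S. Luo} (2025), ``Distribution regression with sample selection and UK wage decomposition.'' \emph{Journal of Political Economy}, 133.
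\item \textsc{D'Haultf\oe uille X., and P. F\'evrier} (2015), ``Identification of nonseparable triangular models with discrete instruments.'' \emph{Econometrica}, 83: 1199--1210.
\item \textsc{D'Haultf\oe uille X., Hoderlein S., and Y. Sasaki} (2023), ``Nonparametric difference-in-differences in repeated cross-sections with continuous treatments.'' \emph{Journal of Econometrics}, 234: 664--690.
\item \textsc{Fern\'andez-Val I., van Vuuren A., and F. Vella} (2024), ``Nonseparable sample selection models with censored selection rules.'' \emph{Journal of Econometrics}, 240.
\item \textsc{Fern\'andez-Val I., van Vuuren A., Vella F., and F. Peracchi} (2019), ``Selection and the distribution of female hourly wages in the U.S.'' arXiv:1901.00419, revised version.
\item \textsc{Heckman J., Lochner L., and C. Taber} (1998), ``Explaining rising wage inequality: Explorations with a dynamic general equilibrium model of labor earnings with heterogeneous agents.'' \emph{Review of Economic Dynamics}, 1: 1--58.
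\item \textsc{Heckman J., and R. Robb} (1985), ``Using longitudinal data to estimate age, period and cohort effects in earnings equations.'' In W. Mason and S. Fienberg (eds.), \emph{Cohort Analysis in Social Research}. Springer.
\item \textsc{Herman M.} (1979), ``Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations.'' \emph{Publications Math\'ematiques de l'IH\'ES}, 49: 5--233.
\item \textsc{Holford T.} (1983), ``The estimation of age, period and cohort effects for vital rates.'' \emph{Biometrics}, 39: 311--324.
\item \textsc{Imbens G., and W. Newey} (2009), ``Identification and estimation of triangular simultaneous equations models without additivity.'' \emph{Econometrica}, 77: 1481--1512.
\item \textsc{Juhn C., Murphy K., and B. Pierce} (1993), ``Wage inequality and the rise in returns to skill.'' \emph{Journal of Political Economy}, 101: 410--442.
\item \textsc{Kopell N.} (1970), ``Commuting diffeomorphisms.'' \emph{Proceedings of Symposia in Pure Mathematics}, 14: 165--184.
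\item \textsc{Kuang D., Nielsen B., and J. Nielsen} (2008), ``Identification of the age-period-cohort model and the extended chain-ladder model.'' \emph{Biometrika}, 95: 979--986.
\item \textsc{Lemieux T.} (2006), ``Increasing residual wage inequality: Composition effects, noisy data, or rising demand for skill?'' \emph{American Economic Review}, 96: 461--498.
\item \textsc{Lochner L., Park Y., and Y. Shin} (2025), ``The evolution of unobserved skill returns in the U.S.: A new approach using panel data.'' arXiv:2501.09917.
\item \textsc{Lochner L., and Y. Shin} (2014), ``Understanding earnings dynamics: Identifying and estimating the changing roles of unobserved ability, permanent and transitory shocks.'' NBER Working Paper 20068.
\item \textsc{Massart P.} (1990), ``The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality.'' \emph{Annals of Probability}, 18: 1269--1283.
\item \textsc{Mulligan C., and Y. Rubinstein} (2008), ``Selection, investment, and women's relative wages over time.'' \emph{Quarterly Journal of Economics}, 123: 1061--1110.
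\item \textsc{Navas A.} (2011), \emph{Groups of Circle Diffeomorphisms}. University of Chicago Press.
\item \textsc{Schulhofer-Wohl S.} (2018), ``The age-time-cohort problem and the identification of structural parameters in life-cycle models.'' \emph{Quantitative Economics}, 9: 643--658.
\item \textsc{Sullivan D.} (1985), ``Quasiconformal homeomorphisms and dynamics II: Structural stability implies hyperbolicity for Kleinian groups.'' \emph{Acta Mathematica}, 155: 243--260.
\item \textsc{Torgovitsky A.} (2015), ``Identification of nonseparable models using instruments with small support.'' \emph{Econometrica}, 83: 1185--1197.
\end{description}

\appendix
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Appendix}

\subsection{Proof of Theorem \ref{th:set}}

Two structures that generate the same data have the same $R_{a,t}$, and hence the same $K^t_{a,j}$. By \eqref{K}, the year-$1$ price function $p$ of either satisfies $pK^0_{a,j}=K^1_{a,j}p$ for all $a,j$. Writing $p=p_1\gamma$, this says exactly that $\gamma\in Z(\Gamma)$. The other prices and profiles follow from \eqref{rec}.

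Conversely, let $\gamma\in Z(\Gamma)$. Put $\gamma_j=d_0^{\,j}\gamma d_0^{-j}$, $\phi_0=\id$ and $\phi_t=\gamma_{t-1}\cdots\gamma_0$, so that $\phi_{t+1}=d_0\phi_td_0^{-1}\gamma$. Since $\gamma$ commutes with $k_{a,j}$, the map $\gamma_j$ commutes with $d_0^{-1}d_a$ for $j\le T-2$. Therefore $\phi_t$ commutes with $d_0^{-1}d_a$ for $t\le T-1$. It follows that:
\[
\phi_{t+1}=d_a\phi_td_a^{-1}\gamma\qquad\text{for all }a<A,\ t<T.
\]
Define $\tilde p_t=p_t\phi_t$, $\tilde d_a=\gamma^{-1}d_a$, $\tilde g_0=\id$ and $\tilde g_{a+1}=\tilde d_a\tilde g_a$. These maps satisfy Assumption \ref{a:reg}, $\tilde p_1=p_1\gamma$, and:
\[
\tilde p_{t+1}\tilde d_a\tilde p_t^{-1}=p_{t+1}(d_a\phi_td_a^{-1}\gamma)\gamma^{-1}d_a\phi_t^{-1}p_t^{-1}=R_{a,t}.
\]
Thus $\tilde p_{t+1}\tilde g_{a+1}=R_{a,t}\tilde p_t\tilde g_a$, just as $p_{t+1}g_{a+1}=R_{a,t}p_tg_a$. The map $(\tilde p_t\tilde g_a)^{-1}p_tg_a$ is therefore the same in all cells of a cohort $c$. Call it $\chi_c$. Set $\tilde E=\chi_c(E)$ and leave $V$, $h_{a,t}$ and $\mu_{a,t}$ unchanged. Assumption \ref{a:cf} still holds, and $\tilde p_t\tilde g_a(\tilde E)=p_tg_a(E)$ in every cell. The new structure generates the same data. \hfill$\square$

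\subsection{Proof of Theorem \ref{th:main}}\label{ap:main}

We use two classical results.

\medskip\noindent\emph{H\"older's theorem} (Navas 2011, Chapter 2). A group of increasing homeomorphisms of an open interval is commutative if no element other than the identity has a fixed point.

\medskip\noindent\emph{Denjoy's theorem} (Herman 1979, Chapter VI). Let $f:\R\to\R$ be increasing and locally absolutely continuous, with $f(x+1)=f(x)+1$ and $\log f'$ of bounded variation on $[0,1]$. Suppose that $f^q(x)-x$ is never an integer for $q\ge1$. Then an increasing homeomorphism that commutes with the unit translation conjugates $f$ to an irrational translation.

\medskip
We also need Kopell's lemma. It is usually stated for differentiable maps on a half-open interval, so we include its proof for the class $\D$.

\begin{lemma}\label{l:kop}
Let $f,g\in\D$ commute and map an open interval $J$ onto itself. If $f$ has no fixed point in $J$ and $g$ has one, then $g=\id$ on $J$.
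\end{lemma}

\noindent\emph{Proof.} Replacing $f$ by $f^{-1}$ if necessary, let $f(s)>s$ on $J$. Let $g(s_0)=s_0\in J$, $s_i=f^i(s_0)$ and $I_i=[s_i,s_{i+1}]$ for $i\in\mathbb Z$. The $I_i$ cover $J$, and $g$ maps each onto itself.

Fix an integer $q$. The slope $(g^q)'$ has a limit at the right end of $J$, finite or infinite, because $g^q\in\D$. Its average over each $I_i$ is one, so this limit is one. For $s\in[s_0,s_1)$ and $i\ge1$, differentiating $g^qf^i=f^ig^q$ gives:
\[
(g^q)'(s)=(g^q)'(f^i(s))\,\frac{(f^i)'(s)}{(f^i)'(g^q(s))}.
\]
Both $s$ and $g^q(s)$ lie in $I_0$. By the chain rule, the logarithm of the ratio is bounded in absolute value by the sum of the variations of $\log f'$ over $I_0,\dots,I_{i-1}$, and so by $\TV(f)$. Letting $i\to\infty$ yields $(g^q)'\ge e^{-\TV(f)}$ on $[s_0,s_1)$ for every $q$.

Suppose that $g(s)\ne s$ for some $s\in I_0$. The intervals with endpoints $g^q(s)$ and $g^{q+1}(s)$, $q\ge0$, lie in $I_0$ and have disjoint interiors. Each has length at least $e^{-\TV(f)}|g(s)-s|$, which is impossible. Hence $g=\id$ on $I_0$ and, by commutation, on every $I_i$. \hfill$\square$

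\medskip\noindent\textbf{(i) implies (iii).} By Theorem \ref{th:set} there is a $\gamma\ne\id$ in $Z(\Gamma)$. Let $J$ be a connected component of $\{s:\gamma(s)\ne s\}$. Then $\gamma(J)=J$.

\emph{Step 1: $J$ is invariant.} It suffices to show that every $w\in\Gamma$ fixes each finite endpoint $z$ of $J$. Suppose that $w(z)\ne z$, and let $U$ be the component of $\{s:w(s)\ne s\}$ that contains $z$. Then $w(U)=U$. The map $\gamma$ commutes with $w$, so it permutes these components. Since $\gamma(z)=z$, we have $\gamma(U)=U$. Lemma \ref{l:kop} with $f=w$ and $g=\gamma$ gives $\gamma=\id$ on $U$. But $U$ is a neighborhood of $z$ and so meets $J$, a contradiction.

\emph{Step 2: $\Gamma$ is commutative on $J$.} By Lemma \ref{l:kop} with $f=\gamma$, every $w\in\Gamma$ is either the identity on $J$ or has no fixed point in $J$. By H\"older's theorem, the group $\Gamma_J$ of restrictions to $J$ is commutative.

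\emph{Step 3: the scale $m$.} The group $\Gamma_J$ is finitely generated, commutative and torsion-free, so it is isomorphic to some $\mathbb Z^r$. If $r=0$, any $m$ will do. Otherwise take a member $f$ of a basis, with $f(s)>s$ on $J$, and a point $s_0\in J$. Let $u$ map $[s_0,f(s_0)]$ affinely onto $[0,1]$, and extend it to $J$ by $u(f(s))=u(s)+1$. Then $u$ is a homeomorphism of $J$ onto $\R$, and $\log u'$ has locally bounded variation. If $r=1$, take $m=u$.

If $r\ge2$, let $g$ be another member of the basis. For integers $i$ and $q\ge1$, the map $g^qf^{-i}$ is not the identity on $J$, so it has no fixed point there. Denjoy's theorem therefore applies to $ugu^{-1}$. It gives a scale $m$ in which $f$ is the unit translation and $g$ is an irrational translation. In this scale each element of $\Gamma_J$ commutes with a dense set of translations. By continuity it commutes with all of them, and so it is a translation.

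\medskip\noindent\textbf{(iii) implies (ii).} Translations commute.

\medskip\noindent\textbf{(ii) implies (i).} Let the curvature maps commute on the invariant interval $J$. If one of them, $k$, is not the identity on $J$, let $\gamma=k$ on $J$ and $\gamma=\id$ elsewhere. This map is continuous because $k$ fixes the finite endpoints of $J$. It belongs to $\D$ because the cut adds at most two finite jumps to $\log k'$. If all curvature maps are the identity on $J$, let $\gamma\ne\id$ be any member of $\D$ that equals the identity outside $J$. In both cases $\gamma$ commutes with every curvature map, on $J$ and on its complement. Theorem \ref{th:set} gives (i).

For the last statement, carry out this construction on the interval in (iii). There $k$ or $k^{-1}$ lies above the identity, so in both cases we can choose $\gamma\ge\id$. The maps in Appendix A then satisfy $\gamma_j\ge\id$ and $\phi_t\ge\gamma$ for $t\ge1$. Hence $\tilde p_t=p_t\phi_t\ne p_t$. \hfill$\square$

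\subsection{Proof of Corollary \ref{co:size}}

In case (a) there is at most one curvature map, so condition (ii) holds with $J=\R$.

For (b), note that $A,T\ge2$ and that $A\ge3$ or $T\ge3$. Let $\sigma(f)=\lim_{s\to\infty}f'(s)=\lim_{s\to\infty}f(s)/s$, so that $\sigma(fg)=\sigma(f)\sigma(g)$. For almost all $\lambda$ we have $\sigma(\lambda_0d_0)\ne1$ and $\sigma(\lambda_0d_0)\ne\sigma(\lambda_1d_1)$. Fix such a $\lambda$, absorb it into the $d_a$, and write $f_a=b_a+d_a$ for the new growth maps. By Theorem \ref{th:main}, identification fails only if the new curvature maps have a common fixed point or (iii) holds with $J=\R$. We show that each case confines $b$ to a null set. The conditions used define Borel sets in $(b,\lambda)$, so Fubini's theorem applies.

We use twice the following fact. If $f\in\D$ commutes with $b+g$ for uncountably many constants $b$, then $f$ is a translation and $\sigma(f)=1$. Indeed, $f$ then commutes with $(b+g)(b'+g)^{-1}$, the translation by $b-b'$, and these differences generate a dense subgroup of $\R$.

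\emph{The case $A\ge3$.} A common fixed point $s$ of $k_{1,0}$ and $k_{2,0}$ requires:
\[
(b_1-b_0,\ b_2-b_0)=(d_0(s)-d_1(s),\ d_0(s)-d_2(s)).
\]
The right-hand side traces a Lipschitz curve, which is a null subset of the plane. If instead $k_{1,0}$ and $k_{2,0}$ commute on $\R$, then $f_1f_0^{-1}$ commutes with $f_2f_0^{-1}=b_2+d_2f_0^{-1}$. Since $\sigma(f_1f_0^{-1})\ne1$, this holds for at most countably many $b_2$, given $b_0$ and $b_1$.

\emph{The case $T\ge3$.} Put $\psi=d_0-d_1$ and $\beta=b_1-b_0$. If $s$ is a common fixed point of $k_{1,0}$ and $k_{1,1}$, then both $s$ and $f_0(s)=b_0+d_0(s)$ lie in $\psi^{-1}(\beta)$. As $\psi$ is Lipschitz, this level set is countable for almost all $\beta$, by Banach's indicatrix theorem. For such $\beta$ only countably many $b_0$ are possible.

Now let (iii) hold with $J=\R$, and put $k=k_{1,0}$ and $w=k_{1,1}k^{-1}$. Then $\sigma(w)=1$ and $\sigma(k)\ne1$. If $w\ne\id$, it is a nonzero translation in the scale $m$, so $w^{-i}\le k\le w^i$ for some integer $i$. Dividing by $s$ and letting $s\to\infty$ gives $\sigma(k)=1$, a contradiction. Hence $f_0^{-1}kf_0=k$, and $f_0$ commutes with $f_0k=b_1+d_1$. Since $\sigma(f_0)\ne1$, this holds for at most countably many $b_1$, given $b_0$. \hfill$\square$

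\subsection{Proof of Lemma \ref{l:cov}}

Suppose that Assumption \ref{a:cov} and condition (iii) both hold. A finite endpoint of $J$ is fixed by $\Gamma$, so it lies in the interior of $I$. All the $w_i$ then contract $I$ toward this point, and their images cannot cover $I$. Hence $J=\R$. The map $w_1$ sends $I$ into itself and so has a fixed point. Being a translation in the scale $m$, it is the identity, which contradicts $w_1'\le\kappa$. The structure is therefore identified.

For the two cases, suppose that $w_1,\dots,w_L\in\Gamma$, $L\ge2$, have slopes at most $\kappa<1$ everywhere and fixed points $z_1<\dots<z_L$, and that:
\begin{equation}\label{overlap}
w_{i+1}(z_1)\le w_i(z_L),\qquad i<L.
\end{equation}
Then $I=[z_1,z_L]$ equals $\bigcup_iw_i(I)$. The contraction $w_1w_L$ has its fixed point in the interior of $I$, and its iterates bring every point into that interior. Thus Assumption \ref{a:cov} holds.

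In case (a), take $L=2$. The lower bound on the slopes gives $w_2(z_1)\le(z_1+z_2)/2\le w_1(z_2)$.

In case (b), a noncommutative group of increasing affine maps contains a map $w$ with slope $\kappa<1$. It also contains a nontrivial commutator, which is a translation. Conjugating the latter by powers of $w$ gives arbitrarily small translations, so the translations in $\Gamma$ are dense. Conjugating $w$ by them gives maps $s\mapsto z+\kappa(s-z)$ for a dense set of $z$. Choose such $z_1<\dots<z_L$ with $(1-\kappa)(z_{i+1}-z_i)<\kappa(z_L-z_1)$. Then \eqref{overlap} holds strictly. Under a small change of the growth maps in the stated norm, the slopes and the values at zero of these finitely many compositions change little. They remain contractions, their fixed points move little, and \eqref{overlap} persists. \hfill$\square$

\subsection{Proof of Theorem \ref{th:est}}

\textbf{Part (a).} Fix a cell and let $\mathcal N=\{i:H_i>x_{a,t}\}$. Massart's (1990) inequality states that an empirical CDF is uniformly within $\epsilon$ of the true CDF with probability at least $1-2e^{-2n\epsilon^2}$. Apply it to the variable that equals $Y$ when $H>x_{a,t}$ and $+\infty$ otherwise. With that probability:
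\[
\sup_y\big|n^{-1}\#\{i\in\mathcal N:Y_i\le y\}-(1-\bar v)F_{a,t}(y)\big|\le\epsilon.
\]
Letting $y\to\infty$ gives $|\#\mathcal N-n(1-\bar v)|\le n\epsilon$. The set $\mathcal N$ and the set used in $\widehat F_{a,t}$ are nested, so they differ by at most $n\epsilon+1$ individuals. Hence $\sup_y|\widehat F_{a,t}-F_{a,t}|\le(2\epsilon+1/n)/(1-\bar v)$. Taking $\epsilon^2=\log(2N/\alpha)/(2n)$ and a union bound over cells proves (a). It also shows that $\rho_n(\theta_0)=O_{\mathbb P}(n^{-1/2})$.

\medskip\noindent\textbf{Part (b).} For $\tilde\theta\in\Theta_B$ let $\Delta=\max_{a,t}\sup_y|F^{\tilde\theta}_{a,t}-F_{a,t}|$. By the triangle inequality, $\Delta=O_{\mathbb P}(n^{-1/2})$ uniformly over $\mathcal C_n\cup\{\widehat\theta\}$. The rest of the proof is deterministic. The definition of $R_{a,t}$ and of its counterpart $\tilde R_{a,t}$ under $\tilde\theta$ gives:
\begin{equation}\label{2D}
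\big|F_{a+1,t+1}(\tilde R_{a,t}(y))-F_{a+1,t+1}(R_{a,t}(y))\big|\le2\Delta.
\end{equation}
Take any sequence in $\Theta_B$ with $\Delta\to0$. By \eqref{2D}, $\tilde R_{a,t}\to R_{a,t}$ pointwise. By Helly's selection theorem and dominated convergence, every subsequence has a further subsequence along which all $\tilde p_t$ and $\tilde g_a$ converge locally uniformly to members of $\D$. These limits satisfy the normalizations and \eqref{R}, and hence \eqref{K} and \eqref{rec}. Since $Z(\Gamma)=\{\id\}$, they equal $p_t$ and $g_a$. The whole sequence therefore converges locally uniformly, which proves (b).

\medskip\noindent\textbf{Part (c).} Write $\tilde f\approx f$ if, on each compact set, $|\tilde f-f|$ is at most a constant times $\Delta$ for all $\tilde\theta\in\Theta_B$ with $\Delta$ small enough. Every map below is a fixed finite composition of prices, profiles and their inverses. Its Lipschitz constant, that of its inverse and its value at zero are bounded uniformly over $\Theta_B$. The relation $\approx$ is therefore preserved by composition and inversion.

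The density condition and \eqref{2D} give $\tilde R_{a,t}\approx R_{a,t}$, and hence $\tilde K^t_{a,j}\approx K^t_{a,j}$. Put $\gamma=p_1^{-1}\tilde p_1$. The identity $\tilde p_1\tilde K^0_{a,j}=\tilde K^1_{a,j}\tilde p_1$ and \eqref{K} give $\gamma k_{a,j}\gamma^{-1}\approx k_{a,j}$. Therefore:
\begin{equation}\label{almost}
\gamma w\approx w\gamma\qquad\text{for each fixed }w\in\Gamma.
\end{equation}
Let $\xi=\sup_{s\in I}|\gamma(s)-s|$. By Lemma \ref{l:cov} and part (b), $\xi\to0$ as $\Delta\to0$. For small $\Delta$, the set $\gamma(I)$ thus lies in an interval around $I$ on which all $w_i'\le\kappa$. Any $s\in I$ equals $w_i(z)$ for some $i$ and some $z\in I$. By \eqref{almost}, for a constant $C$:
\[
|\gamma(s)-s|\le|w_i(\gamma(z))-w_i(z)|+C\Delta\le\kappa\xi+C\Delta.
\]
Hence $\xi\le C\Delta/(1-\kappa)$.

Any compact set is covered by finitely many sets $w^{-1}(\operatorname{int}I)$ with $w\in\Gamma$. On each of these, \eqref{almost} gives $|w(\gamma(s))-w(s)|\le\xi+C\Delta$, with a possibly larger $C$. Since $w^{-1}$ is Lipschitz, $\gamma\approx\id$, that is, $\tilde p_1\approx p_1$. The recursion \eqref{rec} then gives $\tilde p_t\approx p_t$ and $\tilde g_a\approx g_a$ for all $t$ and $a$. As $\Delta=O_{\mathbb P}(n^{-1/2})$, this proves (c). \hfill$\square$

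\end{document}
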